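# A short proof of Chandee's explicit bound for L-functions on the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Generalized Riemann Hypothesis, Chandee bounded $\log|L(\frac12)|$ for a general $L$-function by a short sum over prime powers plus explicit terms. We prove her theorem by averaging one nonnegative harmonic function against one nonnegative kernel. The proof uses no explicit formula, no contour integration and no numerical verification. It also gives a slightly stronger inequality, in a wider range of the parameters.

## 1. Introduction

### Setting

We use the hypotheses of Chandee [1], which follow [8, Ch. 5]. Write $\sigma=\Re s$. Let
$$
L(s)=\prod_p\prod_{j=1}^d\bigl(1-\alpha_j(p)p^{-s}\bigr)^{-1},\qquad |\alpha_j(p)|<p,
$$
be absolutely convergent for $\sigma>1$. Put $a(p^m)=\sum_j\alpha_j(p)^m\log p$, and $a(n)=0$ if $n$ is not a prime power. Then
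$$
-\frac{L'}{L}(s)=\sum_{n\ge2}\frac{a(n)}{n^s},\qquad \log L(s)=\sum_{n\ge2}\frac{a(n)}{n^s\log n}. \tag{1}
$$
We need these series only for $\sigma>2$, where they converge absolutely because $|a(n)|\le dn\log n$.

Suppose that for some integer $q\ge1$ and some complex numbers $k_j$ with $\Re k_j\ge0$, the function
$$
\Lambda(s)=\Bigl(\frac q{\pi^d}\Bigr)^{s/2}\prod_{j=1}^d\Gamma\Bigl(\frac{s+k_j}2\Bigr)\,L(s)
$$
is entire of order $1$ and satisfies $\Lambda(s)=\epsilon\,\overline{\Lambda(1-\bar s)}$ with $|\epsilon|=1$. **We assume GRH throughout:** every zero of $\Lambda$ has real part $\frac12$. In particular $L$ is entire and has no zeros in $\sigma>\frac12$.

For $x>1$ and $\lambda>0$ define
$$
C(s)=\frac q{\pi^d}\prod_{j=1}^d\Bigl|\frac{s+k_j}2\Bigr|,\qquad
P(s)=\sum_{2\le n\le x}\frac{a(n)}{n^{s+\lambda/\log x}\log n}\,\frac{\log(x/n)}{\log x}.
$$
Thus $C=C(\frac12)$ is the analytic conductor of [1]. Let $\lambda_0=0.4912\ldots$ be the positive root of $e^{-\lambda}=\lambda+\lambda^2/2$. We write $v_+=\max(v,0)$ and $\log0=-\infty$.

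### Previous work

The main theorem of [1] is the following.

**Chandee's theorem** [1, Theorem 2.1]. *If $\log x\ge2$ and $\lambda_0\le\lambda\le\frac12\log x$, then*
$$
\log|L(\tfrac12)|\le\Re P(\tfrac12)+\frac{1+\lambda}2\,\frac{\log C}{\log x}+\frac{(\lambda+\lambda^2)d}{\log^2x}+\frac{4de^{-\lambda}}{x^{1/2}\log^2x}. \tag{2}
$$

(The statement in the arXiv version omits the logarithm on the left by a misprint. Inequality (2) is what is proved and used there.)

This is a general and explicit form of Soundararajan's inequality for $\zeta(s)$ [13, Proposition], and Chandee follows his method. A contour shift gives an explicit formula for $L'/L$ in terms of primes, nontrivial zeros and trivial zeros. This formula is integrated over $[\frac12+\lambda/\log x,\infty)$, Hadamard's formula is integrated over $[\frac12,\frac12+\lambda/\log x]$, and the resulting sums over zeros are compared. The gamma factors require a further inequality. Its proof, in an appendix, treats three regions separately and ends with a numerical computation.

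Chandee and Soundararajan [2, §4] gave a second proof of Soundararajan's inequality, by inserting a bandlimited minorant into the Guinand–Weil explicit formula. With an extremal minorant they also obtained a variant with the better leading constant $\log2$ in place of $(1+\lambda_0)/2$. That variant has different weights on the primes and an inexplicit error term.

All the proofs of (2) and its inexplicit versions that I know use an explicit formula. For recent examples see [4, §2] and [5, Lemma 4.2].

### What is new

We give a simpler proof, which yields the following statement.

**Theorem.** *For all $x>1$, all $\lambda\ge\lambda_0$ and all $s$ with $\sigma\ge\frac12$,*
$$
\log|L(s)|\le\Re P(s)+\frac{1+\lambda}2\,\frac{\log C(s)}{\log x}+\frac{\lambda+\lambda^2/2}{2\log^2x}\sum_{j=1}^d\frac1{|s+k_j|}. \tag{3}
$$

Since $|s+k_j|\ge\frac12$, the last term is at most $(\lambda+\lambda^2/2)d/\log^2x$. Taking $s=\frac12$ therefore gives Chandee's theorem. Moreover the last term of (2) can be deleted, $\lambda^2$ can be replaced by $\lambda^2/2$, and the conditions $\log x\ge2$ and $\lambda\le\frac12\log x$ are unnecessary.

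The idea is as follows. GRH makes the harmonic function $\Re\frac{L'}L(s)+\frac12\log C(s)$ nonnegative for $\sigma>\frac12$. Far to the right, the series (1) show that $P-\log L$ is a vertical average of $L'/L$ against a nonnegative kernel. Positivity alone, through Harnack's principle, extends this identity to $\sigma>\frac12$, and the same positivity gives the inequality.

We use four textbook tools: Hadamard factorization, Euler–Maclaurin summation, Fourier inversion, and Harnack's principle. The last says that an increasing sequence of harmonic functions on a connected open set has a harmonic limit, provided the limit is finite at one point [11, Theorem 11.11].

## 2. A nonnegative harmonic function

**Lemma 1.** *The function $U(s)=\Re\dfrac{L'}L(s)+\dfrac12\log C(s)$ is harmonic and nonnegative for $\sigma>\frac12$.*

*Proof.* It is harmonic because $L(s)$ and the factors $s+k_j$ do not vanish there.

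Hadamard factorization gives $\frac{\Lambda'}{\Lambda}(s)=b+\sum_\rho\bigl(\frac1{s-\rho}+\frac1\rho\bigr)$, where $\rho$ runs over the zeros of $\Lambda$ and $\sum_\rho|\rho|^{-2}<\infty$. On GRH, $\Re\frac1\rho=\frac12|\rho|^{-2}$ is summable, so for some real constant $B$,
$$
\frac{\partial}{\partial\sigma}\log|\Lambda(s)|=\Re\frac{\Lambda'}{\Lambda}(s)=B+\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}.
$$
By the functional equation, $|\Lambda|$ is symmetric about the line $\sigma=\frac12$. Evaluating at a point of this line where $\Lambda\ne0$ gives $B=0$. Hence for $\sigma>\frac12$, with $\psi=\Gamma'/\Gamma$,
$$
0\le\Re\frac{\Lambda'}{\Lambda}(s)=\Re\frac{L'}L(s)+\frac12\log\frac q{\pi^d}+\frac12\sum_{j=1}^d\Re\,\psi\Bigl(\frac{s+k_j}2\Bigr).
$$
It remains to prove that
$$
\Re\,\psi(z)\le\log|z|\qquad(\Re z\ge\tfrac14). \tag{4}
$$

Euler–Maclaurin summation, applied to $\psi(z)=\lim_{N\to\infty}\bigl(\log N-\sum_{n=0}^N\frac1{z+n}\bigr)$, gives Stirling's formula in the form
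$$
\psi(z)=\log z-\frac1{2z}-\frac1{12z^2}+\int_0^\infty\frac{B_3(\{t\})}{(z+t)^4}\,dt .
$$
Here $\{t\}$ is the fractional part, and $B_3(t)=t(t-\frac12)(t-1)$ satisfies $|B_3|\le\frac1{12\sqrt3}<\frac1{20}$ on $[0,1]$.

Put $r=|z|$ and $\xi=\Re z\ge\frac14$. Since $|z+t|^2\ge r^2+t^2$, the integral has modulus at most $\frac1{20}\cdot\frac{\pi}{4r^3}<\frac1{24r^3}$. Therefore
$$
\Re\,\psi(z)-\log r\le-\frac{\xi}{2r^2}-\frac{2\xi^2-r^2}{12r^4}+\frac1{24r^3}
\le-\frac1{24r^2}-\frac1{96r^4}+\frac1{24r^3}=-\frac{(2r-1)^2}{96r^4}\le0 .\qquad\square
$$

## 3. A nonnegative kernel

Fix $\lambda\ge\lambda_0$ and put $c=\lambda+\lambda^2/2$, so that $c\ge e^{-\lambda}$. Define
$$
g(u)=\frac{1-e^{-\lambda u}(1-u)_+}{u}\quad(u>0),\qquad g(0)=1+\lambda .
$$

**Lemma 2.** *There is an even integrable function $K\ge0$ on $\mathbb R$, with $K(y)=O(y^{-2})$, such that*
$$
\int_{\mathbb R}K(y)e^{-iuy}\,dy=g(u)\qquad(u\ge0), \tag{5}
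$$
$$
\int_{\mathbb R}K(y)\log\Bigl|1+\frac{iy}w\Bigr|\,dy\le\frac c{|w|}\qquad(\Re w>0). \tag{6}
$$

*Proof.* Since $(1-u)_+=1-u+(u-1)_+$, we have
$$
g(u)=\int_0^\lambda e^{-tu}\,dt+e^{-\lambda u}-\int_\lambda^\infty(u-1)_+e^{-tu}\,dt\qquad(u\ge0). \tag{7}
$$
For $t>0$, the even functions $e^{-t|u|}$ and $(|u|-1)_+e^{-t|u|}$ have the integrable Fourier transforms $\frac{2t}{t^2+y^2}$ and $2\Re\frac{e^{-t-iy}}{(t+iy)^2}$. Accordingly, for $y\ne0$ define
$$
\pi K(y)=\int_0^\lambda\frac{t\,dt}{t^2+y^2}+\frac{\lambda}{\lambda^2+y^2}-\int_\lambda^\infty\Re\frac{e^{-t-iy}}{(t+iy)^2}\,dt .
$$
This function is even and $O(y^{-2})$. The first integrand is positive and has integral $\pi$ over $y\in\mathbb R$. The last integrand has modulus at most $e^{-t}/(\lambda^2+y^2)$. So $K$ is integrable and Fubini's theorem applies, and (5) follows from (7) by Fourier inversion. Also
$$
\pi K(y)\ge\frac{1}{\lambda^2+y^2}\Bigl(\int_0^\lambda t\,dt+\lambda-\int_\lambda^\infty e^{-t}\,dt\Bigr)=\frac{c-e^{-\lambda}}{\lambda^2+y^2}\ge0. \tag{8}
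$$

For (6), we first check that $g(0)-g(u)\le cu$. For $u\le1$ this follows from (7) and $e^{-v}\ge1-v$. For $u\ge1$, note that $2c\ge\lambda+e^{-\lambda}\ge1$, so
$$
g(u)+cu=\frac1u+cu\ge2\sqrt c\ge\sqrt{1+2c}=g(0).
$$

Now let $r=|w|$. The even part of $y\mapsto\log|1+iy/w|$ is
$$
\frac12\log\Bigl|1+\frac{y^2}{w^2}\Bigr|\le\frac12\log\Bigl(1+\frac{y^2}{r^2}\Bigr)=\int_0^\infty\frac{1-\cos uy}{u}\,e^{-ru}\,du .
$$
The last equality holds because both sides vanish at $y=0$ and have derivative $y/(r^2+y^2)$. Multiply by the even nonnegative function $K(y)$ and integrate. By Tonelli's theorem and (5), the left side of (6) is at most
$$
\int_0^\infty\frac{g(0)-g(u)}u\,e^{-ru}\,du\le\frac cr .\qquad\square
$$

## 4. Proof of the Theorem

Put $\ell=\log x$ and $Q(s)=\frac12\log C(s)$. For a function $F$ on a right half-plane, write
$$
F^*(s)=\frac1\ell\int_{\mathbb R}F\Bigl(s+\frac{iy}\ell\Bigr)K(y)\,dy .
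$$
By (5), for $n\ge2$ this operation multiplies $n^{-s}$ by
$$
\frac1\ell\,g\Bigl(\frac{\log n}\ell\Bigr)=\frac1{\log n}-\frac{n^{-\lambda/\ell}}{\log n}\Bigl(\frac{\log(x/n)}{\log x}\Bigr)_+ .
$$
For $\sigma>2$ we may integrate (1) term by term, which gives $(L'/L)^*=P-\log L$. Taking real parts and adding $Q^*$, we obtain
$$
U^*(s)=\Re P(s)-\log|L(s)|+Q^*(s)\qquad(\sigma>2). \tag{9}
$$

Both sides of (9) are harmonic in the larger half-plane $\sigma>\frac12$:

- On the right, $L$ has no zeros there. The function $Q$ is harmonic and grows logarithmically, and $K(y)=O(y^{-2})$. So the integral defining $Q^*$ converges locally uniformly and is harmonic.
- On the left, restrict the integral defining $U^*$ to $|y|\le N$. The resulting functions are harmonic, by the mean value property. They increase with $N$, because $U\ge0$ and $K\ge0$. Their limit is finite at $s=3$, by (9). By Harnack's principle, $U^*$ is finite and harmonic.

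Harmonic functions are real analytic, so (9) holds throughout $\sigma>\frac12$. Since $U^*\ge0$, it follows that
$$
\log|L(s)|\le\Re P(s)+Q^*(s)\qquad(\sigma>\tfrac12).
$$
Finally, $\int K=g(0)=1+\lambda$, so (6) with $w=\ell(s+k_j)$ gives
$$
\begin{aligned}
Q^*(s)&=\frac{1+\lambda}{2\ell}\log C(s)+\frac1{2\ell}\sum_{j=1}^d\int_{\mathbb R}K(y)\log\Bigl|1+\frac{iy}{\ell(s+k_j)}\Bigr|\,dy\\
&\le\frac{1+\lambda}{2\ell}\log C(s)+\frac c{2\ell^2}\sum_{j=1}^d\frac1{|s+k_j|}.
\end{aligned}
$$
This proves (3) for $\sigma>\frac12$. On the line $\sigma=\frac12$, (3) is trivial where $L(s)=0$ and follows by continuity elsewhere. $\square$

## 5. Comparison with earlier proofs

Sections 2–4 are the whole proof. It simplifies the earlier arguments in three ways.

1. **No explicit formula is proved or quoted.** The formulas used in [1, 2, 13] come from moving a contour past infinitely many zeros. Justifying this requires estimates for $L'/L$ along lines chosen to avoid the zeros. Here we need only the sign of $\Re\,\Lambda'/\Lambda$ for $\sigma>\frac12$, and Harnack's principle supplies the convergence.

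2. **There is a single identity.** Formula (9) replaces the two integrations in $\sigma$, the comparison of sums over nontrivial zeros, and the estimate for the trivial zeros. That last estimate was the source of the final term in (2).

3. **The gamma factors need no computation.** Inequality (4) is Lemma 2.3 of [1]. The case analysis and numerical verification in the appendix of [1] are replaced by completing a square.

Several ingredients are borrowed. The three-term estimate (8), which produces $\lambda_0$, is Soundararajan's. He applies it to each zero in [13], and it appears as a pointwise inequality in [2, §4]. The positivity of $\Re\,\Lambda'/\Lambda$ is classical; for $\zeta(s)$ see Hinkkanen [7] and Lagarias [9]. Vertical averaging of $\log\zeta$ against a kernel goes back to Selberg [12] (see [3, Lemma 1]). Kernels chosen so that a term can be discarded by its sign are familiar from discriminant bounds [10]. Grenié and Molteni [6, Lemma 3.1] use Euler–Maclaurin summation for an inequality related to (4).
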